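\documentclass[twocolumn,pre]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tO}{\widetilde O}

\begin{document}
\title{Active wetting on lattices: absence of total wetting by finite films and exact dilute correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Four on-lattice models of run-and-tumble particles in contact with a wall are studied analytically. Simulations of these models have indicated two continuous wetting transitions, with universal exponents 1 and 3. We prove that the first one is not a transition. In all four models, for every turning rate $\alpha$ and in every steady state, the dry fraction of the wall has an explicit positive lower bound that depends on the mean mass of the film but not on the system size. Total wetting therefore requires an infinite film. For the second transition, we obtain the leading term of the mass correlation function at low density $\phi$ and small $\alpha$ in the basic model, with any maximum occupancy $n\geq2$. It is given by an explicit scaling function, the same for all $n$. Its negative minimum, which was proposed as the order parameter and should vanish on a dewetted wall, has a depth at least of order $(\phi/\alpha)^{n+1}$.
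\end{abstract}
\maketitle

\section{Introduction}

Persistent self-propelled particles are a standard description of bacteria and active colloids~\cite{Marchetti,Bechinger}. They accumulate on walls without any attraction, because a particle that reaches a wall stays there until it turns~\cite{Elgeti,Ezhilan}. Sep\'ulveda and Soto simulated this process for particles with excluded volume, first in four versions of the persistent exclusion process~\cite{Soto2014,SS2017} and later also in six off-lattice models~\cite{SS2018}. They reported phases of total wetting, partial wetting, and dewetting, separated by two critical values of the turning rate $\nu_T$. The dry fraction of the wall $Z$ and the depth $I$ of the minimum of the mass correlation function were found to vanish as
\begin{align}
\langle Z\rangle&\propto(\nu_T-\nu_{TA})^{1.00\pm0.04},\label{fitZ}\\
I&\propto(\nu_{TB}-\nu_T)^{3.0\pm0.2},\label{fitI}
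\end{align}
with the same exponents in all the models.

In equilibrium, a wetting transition takes place at bulk coexistence and the film thickness diverges~\cite{deGennes}. Neta \emph{et al.}~\cite{Neta} questioned the above interpretation because bulk phase separation had not been addressed, and found diverging films near coexistence in a different lattice model. Wetting by phase-separated active fluids has since been studied by simulations~\cite{Turci}, exact hydrodynamic equations~\cite{Grodzinski}, and mechanical theories~\cite{Zhao}. These works do not decide whether Eqs.~(\ref{fitZ}) and (\ref{fitI}) hold, and the dry fraction remains in use as an order parameter~\cite{Das}. The closest analytical results on correlations concern jamming in one dimension~\cite{Slowman,Hahn} and pairs of particles in the dilute bulk~\cite{Poncet,Szamel}.

Here, we prove that Eq.~(\ref{fitZ}) fails in the four on-lattice models: a film of finite mass leaves a finite fraction of the wall dry, whatever the turning rate and the system size. We also calculate the mass correlations of the basic model to leading order in density. This is the regime where the wall is driest, and yet $I$ does not vanish. What turns out to be independent of the maximum occupancy is a scaling function, which we give explicitly. The off-lattice models are not treated.

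Section~\ref{sec.models} defines the models. Section~\ref{sec.wetting} states the results for both transitions and proves those for the first one. The dilute expansion is derived in Sec.~\ref{sec.dilute}, and Sec.~\ref{sec.conclusion} discusses the conclusions and their limits.

\section{On-lattice models}\label{sec.models}

We use the lattice models of Ref.~\cite{SS2018}. There are $N$ particles in a slab with columns $x=1,\dots,L_x$ between the two faces of the wall, and $L_y$ rows with periodic boundary conditions. We call $x=1,L_x$ the contact columns and $x=2,L_x-1$ the second columns. Each particle has a director $\mathbf s$ that points to a neighboring site. The directors $\uparrow,\downarrow$ are vertical (parallel to the wall), and $\rightarrow,\leftarrow$ are horizontal (along a row).

A time step has two stages. First, each particle tumbles independently with probability $\alpha=\nu_T\in(0,1)$. Then the particles are taken in a uniformly random order and each attempts one jump along its director. Jumps into the wall are rejected. Reference~\cite{SS2018} lists the stages in the opposite order, which gives the same statistics for the positions.

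\subsection{Model 1}
The lattice is square. A jump is refused if its destination already holds $n\equiv n_\text{max}$ particles. A tumble selects one of the four directors uniformly.

\subsection{Model 2}
As Model 1, but a jump to a site holding $n'$ particles is accepted with probability $\exp[-(n'/n)^6]$.

\subsection{Model 3}
As Model 1, but a tumble selects one of the two directors perpendicular to the present one.

\subsection{Model 4}
As Model 1, on a triangular lattice with one axis along the wall and six directors. The rows are the zigzag lines that meet each column once, and $\rightarrow,\leftarrow$ point to the adjacent sites of the row.

\smallskip
In all cases, every director that can be reached in one step is obtained with probability at least
\begin{equation}
p=\alpha(1-\alpha)/6 .
\end{equation}
All directors can be reached, except the reverse of the present one in Model 3.

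\section{Wetting transitions}\label{sec.wetting}

\subsection{Control and order parameters}

The control parameters are $\alpha$, $n$, and $\phi=N/(L_xL_y)$. Averages are taken in an arbitrary steady state. We may take it invariant under translations along the wall, since averaging over them does not change quantities that are averaged over rows.

A particle is wetting if it belongs to a nearest-neighbor cluster of occupied sites that touches the left face. Following Ref.~\cite{SS2018}, $M(i)$ is the number of wetting particles in row $i$, $Z$ is the fraction of rows with $M(i)=0$, and
\begin{equation}
C(i)=\langle M(0)M(i)\rangle-\langle M\rangle^2,\qquad I=-\min_iC(i).
\end{equation}
Reference~\cite{SS2017} used instead the thickness $\Delta(i)$, which is the number of consecutive occupied sites starting at the wall, and the fraction $Z'$ of rows with $\Delta(i)=0$. We treat both protocols.

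We also need the film measured with a slightly longer connection range. Two particles are linked if their lattice distance is at most 5. The \emph{extended film} consists of the particles connected through links to a particle in one of the three columns next to either face. Its mean number of particles per row, $\mu$, satisfies
\begin{equation}
\langle\Delta\rangle\leq\langle M\rangle\leq\mu\leq\phi L_x .\label{mu}
\end{equation}

\subsection{From total to partial wetting}

The following bounds hold for every $\alpha\in(0,1)$ and every $n$. In Models 1, 3, and 4, if $2\langle\Delta\rangle<L_x$,
\begin{equation}
\langle Z'\rangle\geq\tfrac12\,p^{\,36n\langle\Delta\rangle}.\label{boundZp}
\end{equation}
In all four models, if $L_x\geq25\mu$ and $L_y\geq12\mu+13$,
\begin{equation}
\langle Z\rangle\geq\frac{\kappa}{3}\left(\frac{p^2}{1+s}\right)^{s},\qquad s=36\mu^2+39\mu,\label{boundZ}
\end{equation}
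where $\kappa=\exp(-s^7/n^6)$ in Model 2 and $\kappa=1$ in the others. Equation~(\ref{boundZ}) remains true if the clusters on both faces are counted in $M$.

By Eq.~(\ref{mu}), the condition on $L_x$ is automatic for $\phi\leq0.04$, which includes all the densities simulated in Ref.~\cite{SS2018}. For a slab of any fixed width, then, $\langle Z\rangle$ stays bounded away from zero as $L_y\to\infty$, at every turning rate. If $L_x\to\infty$ as well, $\langle Z\rangle$ can vanish only if $\mu$ diverges, and $\langle Z'\rangle$ only if $\langle\Delta\rangle$ does. Equation~(\ref{fitZ}), with $\nu_{TA}>0$ and a finite film, is thus excluded.

The proofs follow the finite-energy idea of percolation theory~\cite{Newman}: we prescribe finitely many random choices, at a cost independent of the system size. Some care is needed because particles are conserved, they all attempt to move at each step, and being wetting is a nonlocal property.

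To prove Eq.~(\ref{boundZp}), suppose that the site $z'=(x+1,0)$ is empty, and let $z=(x,0)$. For two steps, we require that no particle on the other neighbors of $z$ and $z'$ points to either site. The particles on $z$ take a vertical director in the first step. Those that remain take $\rightarrow$ in the second step, and they all enter $z'$. These choices are available in the three models and involve at most nine sites per step. Hence the empty site is moved to $z$ with probability at least $p^{18n}$. An empty contact site can be kept empty for two steps at no higher cost.

Let $k=\lfloor2\langle\Delta\rangle\rfloor<L_x$. By Markov's inequality, $\Delta(0)\leq k$ with probability at least $1/2$, and then one of the first $k+1$ sites of the row is empty. After $2k$ steps the contact site is empty with probability at least $\frac12p^{18nk}$. By stationarity, this gives Eq.~(\ref{boundZp}).

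To prove Eq.~(\ref{boundZ}), we dry row 0 in two steps. Call film particles those in the extended film at time 0. During two steps, a particle and the sites it tries to enter stay within distance 2 of its initial position. Therefore the other particles never obstruct a film particle, never become its nearest neighbors, and never reach a contact column. Every wetting particle at time 2 is then a film particle, and it suffices to remove these from row 0.

Let $K=\lceil6\mu\rceil+3$, so that $2K+5\leq L_y$. We control the $B$ film particles that start in rows $|j|\leq K+2$. The remaining film particles cannot reach the rows $|j|\leq K$ in two steps. By Markov's inequality, with probability at least $1/3$ row 0 has at most $3\mu$ film particles and
\begin{equation}
B\leq3(2K+5)\mu\leq s .\label{B}
\end{equation}
Assume that this is the case.

In the first step, the controlled particles take a horizontal director in row 0, one of $\{\uparrow,\rightarrow\}$ in the upper rows, and one of $\{\downarrow,\leftarrow\}$ in the lower rows. This is always possible. No film particle enters or leaves row 0. In the next step, even in Model 3, the particles in row 0 can take either vertical director, and the others can take either member of their pair.

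Call a row crowded if it now holds at least $L_x/2$ controlled particles. By Eq.~(\ref{B}), there are at most $2B/L_x\leq6(2K+5)/25$ crowded rows. Among the rows $1,\dots,K$, the number that are not crowded is thus at least $(13K-30)/25\geq3\mu$.

Let $x_1>\dots>x_h$ be the sites of row 0 with $x\leq(L_x+1)/2$ that hold film particles, so that $h\leq3\mu$. Choose rows $1\leq j_1<\dots<j_h\leq K$ that are not crowded. Path $k$ goes up from $(x_k,0)$ to $(x_k,j_k)$ and then to the right, and it ends at the first site without film particles. Such a site exists because row $j_k$ is not crowded. The paths are disjoint: for $k<l$, path $k$ lies in $x\geq x_k$, $j\leq j_k$, while in those columns path $l$ lies in row $j_l>j_k$. For the right half of row 0, we build in the same way paths that go down and then to the left.

In the second step, each particle on a path points to the next site of the path, and the other controlled particles keep their directors. We require that the particles on the paths move before the other controlled particles, from the end of each path back to its start. The content of each site is then transferred to an empty site. These jumps are all accepted in Models 1, 3, and 4. In Model 2 they are all accepted with probability at least $\exp(-B^7/n^6)$. At the end, row 0 has no film particles.

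The directors cost at most a factor $p^{2B}$ and the order a factor $1/B!$. Equation~(\ref{boundZ}) follows from $B\leq s$, $B!\leq(1+s)^s$, and stationarity.

Free particles illustrate how a smooth function can imitate Eq.~(\ref{fitZ}). In Model 1 without exclusion, direct substitution gives the steady state. Away from the contact columns, each director has density $\rho/4$. On them, the inward, upward, downward, and outward directors have densities $m/2$, $m/4$, $m/4$, and $0$, with
\begin{equation}
m=\frac{\rho}{\alpha},\qquad \rho=\frac{\phi L_x}{L_x-2+2/\alpha}.\label{free}
\end{equation}
In a wide slab, $\langle Z'\rangle=e^{-\phi/\alpha}$. Around its inflection point $\alpha=\phi/2$, this function is approximated by the straight line $(4e^{-2}/\phi)(\alpha-\phi/4)$. It shows an apparent exponent 1 and, for $\phi=0.01$, an apparent threshold $2.5\times10^{-3}$. The thresholds fitted in Ref.~\cite{SS2018} for the square lattice lie between $1.3\times10^{-3}$ and $2.5\times10^{-3}$.

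\subsection{From partial wetting to dewetting}

Consider Model 1 with $n\geq2$, in a box measured in run lengths, $L_x=\ell_x/\alpha$ and $L_y=\ell_y/\alpha$, with $\ell_x,\ell_y\geq3$. We draw $N$ from a Poisson distribution of mean $\phi V$, where $V=L_xL_y$, cut off at the capacity of the box. This avoids the trivial negative correlation produced by fixing $N$.

No jump is refused if $N\leq n$. Hence, for a given box,
\begin{equation}
C(i)=C_0(i)+\phi^{n+1}c(i)+O(\phi^{n+2}),\label{virial}
\end{equation}
where $C_0$ is the correlation function of the free gas. There the occupancies are independent and $M$ increases with them, so $C_0\geq0$ by the Harris inequality~\cite{Harris}. Also, $C_0(i)=O(\phi^{|i|+1})$, because correlating two rows takes a connected set of particles that meets both. For $|i|>n$, the leading term is therefore $\phi^{n+1}c(i)$.

A particle that slides along the wall is trapped when it meets a site filled with $n$ particles pointing into the wall. Let $\phi^{n+1}\theta$ be the leading-order number of such trapped particles per site of the left face. We show in Sec.~\ref{sec.dilute} that, as $\alpha\to0$,
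\begin{equation}
\theta\geq\frac{1+o(1)}{4^n\,n!\,(8e^2)^{n+1}}\;\alpha^{-n-2},\label{theta}
\end{equation}
and that for every wave number $q\in(2\pi/\ell_y)\mathbb Z$,
\begin{equation}
\lim_{\ell_x\to\infty}\lim_{\alpha\to0}\frac1{2n\theta}\sum_ic(i)\cos(\alpha qi)=S(q).\label{limit}
\end{equation}
The scaling function does not depend on $n$. It satisfies $S(0)=0$ and, with $a=1+\ii\omega$,
\begin{multline}
S(q)=\frac{2q^2}{\pi}\int_{-\infty}^{\infty}d\omega\,
\frac{1+\omega^2+q^2}{|a|\;|a(2a-1)+2q^2|}\\
\times\frac{1}{|2\ii\omega a^2+(2a-1)q^2|}.\label{S}
\end{multline}
It follows that there is a constant $A_n>0$, depending only on $n$, such that
\begin{equation}
\liminf_{\alpha\to0}\;\liminf_{\phi\to0}\;\frac{I}{(\phi/\alpha)^{n+1}}\geq A_n\label{boundI}
\end{equation}
for all sufficiently large $\ell_y$, and all $\ell_x$ sufficiently large given $\ell_y$.

The negative minimum is thus present on an arbitrarily dry wall, where it is produced by only $n+1$ particles. Since $C_0\geq0$, Eqs.~(\ref{virial}) and (\ref{boundI}) show that $I$ is exactly of order $\phi^{n+1}$, with a power that depends on the maximum occupancy.

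\section{Dilute expansion}\label{sec.dilute}

In this section there are $n+1$ labeled particles. Let $W$ be the transition matrix in which a jump is refused when all the other $n$ particles are on its destination, and $W_0$ that of free particles. Both act on all configurations, including those with all the particles on one site. Their steady states are $P$ and $P_0$, with averages $\langle\cdot\rangle$ and $\langle\cdot\rangle_0$. Then
\begin{equation}
c(i)=\frac{V^{n+1}}{(n+1)!}\big[\langle M(0)M(i)\rangle-\langle M(0)M(i)\rangle_0\big].\label{c}
\end{equation}
Constants in $O(\cdot)$ may depend on $n$, $\ell_x$, $\ell_y$, and $q$. The symbol $\tO(\cdot)$ also allows powers of $\ln(1/\alpha)$.

\subsection{Blocked steps}\label{sec.blocked}

A step is \emph{blocked} if some jump is refused by exclusion. At its start, all the particles are within distance 2 of each other. It is a \emph{trap} if $n$ particles are on one contact site, pointing into the wall, and the last one points to that site. The trap is \emph{lateral} if the last particle is in the contact column, and \emph{frontal} if it is in the second column. Let $\tau$ be the steady-state probability that a step is a lateral trap on the left face, so that
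\begin{equation}
\theta=\frac{V^{n+1}\tau}{(n+1)!\,L_y}.\label{tau}
\end{equation}

Call a \emph{stretch} an interval of at most $1/(2\alpha)$ steps without tumbles. It is too short for relative positions to wind around the box. We claim that a stretch contains $O(1)$ blocked steps that are not traps.

In each such step some particle moves. Otherwise the $n$ obstructing particles, which cannot be refused themselves because $n\geq2$, would all point into the wall.

If the directors are not all equal, each particle $k$ has a partner $l$ with $\mathbf s_l\neq\mathbf s_k$. The quantity $(\mathbf r_k-\mathbf r_l)\cdot(\mathbf s_k-\mathbf s_l)$ never decreases, and it grows by at least 1 when $k$ moves. At the start of a blocked step it lies in $[-4,4]$. Hence $k$ moves in at most nine blocked steps.

If the directors are all equal, a refused particle is left behind all the others, and after a second refusal it trails by two sites. No further refusal occurs until the group reaches a wall, where only $O(1)$ moves remain. This proves the claim.

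\subsection{Steady state}\label{sec.steady}

We first bound the relaxation time. From any state, the following happens within $O(1/\alpha)$ steps, with a probability bounded below independently of $\alpha$. Particle 1 turns to $\leftarrow$, the others turn to $\rightarrow$, and all keep these directors for $2L_x$ steps. No trap is possible with these directors, so by Sec.~\ref{sec.blocked} particle 1 ends on the left face and the others on the right one. Each particle then turns to $\uparrow$, runs for between 1 and $L_y$ steps, and turns back to its wall. No jump is refused in this last part, and every choice of final rows has probability at least a constant times $L_y^{-n-1}$.

This is Doeblin's condition~\cite{Levin}: after a fixed number of steps, the distribution dominates a fixed fraction of a law that does not depend on the initial state. Consequently, $W^t$ and $W_0^t$ approach their unique steady states in total variation as $O(e^{-\eta\alpha t})$, for some $\eta>0$. The time sums below can be cut at $t_*=\alpha^{-1}\ln^2\alpha$, with an error smaller than any power of $\alpha$.

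Stationarity gives the identity
\begin{equation}
P-P_0=P_0(W-W_0)\sum_{t\geq0}W^t.\label{resolvent}
\end{equation}
The source $P_0(W-W_0)$ has zero total mass and comes only from blocked steps. By Eq.~(\ref{free}), a free particle is on a given contact site with probability $O(\alpha)$, and on any other given site with probability $O(\alpha^2)$. The source therefore has weight $O(\alpha^n)$, and
\begin{equation}
\|P-P_0\|=O(\alpha^{n-1}).\label{TV}
\end{equation}
Apart from a weight $O(\alpha^{n+1})$, the source comes from steps without tumbles that start with all the particles in one contact column. Their outcomes, under both $W$ and $W_0$, have all the particles in that column and at least one vertical director.

Call a step \emph{exceptional} if it is blocked but not a lateral trap, or if it ends with a particle in a second column. Starting from one of the outcomes just described, the mean number of exceptional steps before $t_*$ is $\tO(1)$. To see this, note that there are on average $\tO(1)$ stretches, and consider two unlikely events.

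The first is a frontal trap. It requires all the particles in one row with horizontal directors. Such a state is first reached by a tumble, from a state with all the particles in one row and some vertical director. If all the directors were equal, at least three simultaneous tumbles are needed, which has probability $O(\alpha^3t_*)$. If not, two particles have different vertical velocities. Their vertical separation is monotonic in a stretch, and no trap is possible while all the particles share a row and one director is vertical. By Sec.~\ref{sec.blocked}, they are all in one row for only $O(1)$ steps per stretch. Each of these is followed by a tumble with probability $O(\alpha)$. A frontal trap thus has probability $\tO(\alpha)$.

The second event is a tumble in a second column. A particle enters these columns with a horizontal director, at most twice per run. Unless it tumbles there, it leaves at the next step that is not blocked. Until one of the two events occurs, the mean number of exceptional steps is therefore $\tO(1)$, and so the second event also has probability $\tO(\alpha)$. When either occurs, we bound the number of exceptional steps by $t_*$, which adds $\tO(1)$ to the mean.

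We insert this estimate in Eq.~(\ref{resolvent}), using the bound $t_*$ for the part of the source of weight $O(\alpha^{n+1})$. There are two consequences.

(i) In the steady state, a step is blocked without being a lateral trap with probability $\tO(\alpha^n)$.

(ii) If a bounded observable vanishes unless a second column is occupied, its averages in $P$ and $P_0$ differ by $\tO(\alpha^n)$.

Lateral traps are much more frequent. Consider the following event, lasting $2/\alpha$ steps. All the particles start on the left face with director $\uparrow$. Of them, $n$ tumble exactly once, to $\leftarrow$, during the first half and all in the same row. The last one does not tumble, and arrives next to them during the second half. No jump is refused before its arrival, and the final step is a lateral trap.

Let $u$ be the probability that a free particle is on a given contact site with director $\uparrow$. By Eq.~(\ref{free}), $Vu\geq1/(8\alpha)$. Starting from $P_0$, the event has probability
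\begin{equation}
(n+1)L_y\left(\frac{ue^{-2}}{4}\right)^{n}\frac{ue^{-2}}{\alpha}\,[1+o(1)],
\end{equation}
which is of order $\alpha^{n-1}$. From any initial state its probability is $O(\alpha^{n-1})$, because the first tumble fixes the times of the other $n-1$. By Eq.~(\ref{TV}), starting from $P$ instead of $P_0$ changes it by only $O(\alpha^{2n-2})$. Thus $\tau$ is at least of order $\alpha^{n-1}$, and Eq.~(\ref{tau}) gives Eq.~(\ref{theta}).

\subsection{Correlation function}

By Eq.~(\ref{c}), the sum in Eq.~(\ref{limit}) is $V^{n+1}/[(n+1)!L_y]$ times the difference between the two averages of $|\sum_jM(j)e^{\ii\alpha qj}|^2$. By (ii), we may replace this observable by
\begin{equation}
F=\Big|\sum_k\delta_{x_k,1}\,e^{\ii\alpha qy_k}\Big|^2,
\end{equation}
with an error $\tO(\alpha^n)$. Here $y_k$ is the row of particle $k$. We now propagate with the free dynamics, using
\begin{equation}
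\langle F\rangle-\langle F\rangle_0=P(W-W_0)f,\label{poisson}
\end{equation}
where $f=\sum_{t\geq0}(W_0^tF-\langle F\rangle_0)$. The outcomes of $W$ and $W_0$ differ only in that each refused particle is one site behind.

A vertical displacement does not change $f$ if $q=0$. For $q\neq0$, it multiplies some cross terms of $f$, which are $O(1/\alpha)$, by $e^{\pm\ii\alpha q}$. It thus changes $f$ by $O(1)$.

For a horizontal displacement, give the same tumbles to the two copies of the particle. They stay in the same row and at most one column apart. Their contributions to $F$ differ only while one of them is in column 2. As in Sec.~\ref{sec.steady}, the mean time spent there is $\tO(1)$, and so $f$ changes by $\tO(1)$.

By (i), only lateral traps contribute to Eq.~(\ref{poisson}), up to an error $\tO(\alpha^n)=o(\tau)$. For $q=0$ they give nothing, and hence $S(0)=0$.

Let now $q\neq0$. Measure lengths and times in units of $1/\alpha$. As $\alpha\to0$, a free particle converges to a run-and-tumble particle with unit speed and unit tumbling rate. Let $G_{\mathbf s}(t)$ be the mean of $e^{\ii qy(t)}$ times the indicator of being on the left face, for such a particle started there at $y=0$ with director $\mathbf s$.

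The signs of the vertical runs after the first tumble are independent and do not affect $x$. Averaging over them gives a factor $\cos(qt')$ for each vertical run of duration $t'$. Hence $G_{\mathbf s}$ and its lattice version decay exponentially in $t$, uniformly in $\alpha$ and $\ell_x$, and we may pass to the limits inside the time integrals. The right face, and the traps on it, have no effect for $t<\ell_x$, so they drop out as $\ell_x\to\infty$.

In a lateral trap on the left face, the outcomes of $W$ and $W_0$ have $n$ particles with director $\leftarrow$ on one site. The last particle, say with director $\uparrow$, is one row below them in the first outcome and on their site in the second. Since $G_\leftarrow$ is real, the difference in $f$ tends to
\begin{equation}
2n\,\mathrm{Re}\left[\frac{e^{-\ii\alpha q}-1}{\alpha}\int_0^\infty G_\uparrow G_\leftarrow\,dt\right].
\end{equation}
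The director $\downarrow$ gives the same result by reflection. Together with Eq.~(\ref{tau}), this proves Eq.~(\ref{limit}) with
\begin{equation}
S(q)=q\int_0^\infty G_\leftarrow(t)\,\mathrm{Im}\,G_\uparrow(t)\,dt,\label{St}
\end{equation}
where the $G_{\mathbf s}$ refer to a half space.

\subsection{Scaling function}

Let $g_{\mathbf s}(x)$ be the Laplace transform of $G_{\mathbf s}$, with variable $z>0$, for a particle started at distance $x$ from the wall. Let $\bar g$ be its mean over the four directors, and set $a=1+z$ and $D=a^2+q^2$. For $x>0$, the backward equations are
\begin{equation}
\begin{aligned}
(a-\partial_x)g_\rightarrow&=(a+\partial_x)g_\leftarrow=\bar g,\\
(a-\ii q)g_\uparrow&=(a+\ii q)g_\downarrow=\bar g .
\end{aligned}
\end{equation}
The bounded solution is proportional to $e^{-kx}$, with
\begin{equation}
a^2-k^2=\frac{a}{2\gamma},\qquad \gamma=1-\frac{a}{2D}.
\end{equation}
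On the wall, with $\Psi=1+\bar g$,
\begin{equation}
a\,g_\leftarrow=(a-\ii q)g_\uparrow=(a+\ii q)g_\downarrow=\Psi .
\end{equation}
The functions $g_\leftarrow$ and $g_\rightarrow$ are continuous at the wall, so there $g_\rightarrow=g_\leftarrow(a-k)/(a+k)$. Averaging over the directors gives
\begin{equation}
\Psi-1=\Psi\left[\frac1{2(a+k)}+1-\gamma\right].
\end{equation}
The solution is $\Psi=a/(\gamma k)$, that is,
\begin{equation}
\Psi^2=\frac{4aD^2}{(2D-a)\,[2za^2+(2a-1)q^2]}.\label{Psi}
\end{equation}

The transforms of $G_\leftarrow$ and $\mathrm{Im}\,G_\uparrow$ are $\Psi/a$ and $q\Psi/D$. They extend analytically to $z=\ii\omega$, and Parseval's identity turns Eq.~(\ref{St}) into
\begin{equation}
S(q)=q^2\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,|\Psi|^2\,\frac{1+\omega^2+q^2}{|a|^2|D|^2}.
\end{equation}
Substituting Eq.~(\ref{Psi}) yields Eq.~(\ref{S}).

The function $S$ is even, and it is continuous and positive for $q\neq0$. For small $q$ and $\omega$, the integrand in Eq.~(\ref{S}) is $(4\omega^2+q^4)^{-1/2}[1+O(|\omega|+q^2)]$. Hence
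\begin{equation}
S(q)=\frac4\pi\,q^2\ln\frac1{|q|}+O(q^2),\label{smallq}
\end{equation}
and $S$ is also continuous at 0. In real space, this singularity corresponds to a negative tail $-4/(\pi|r|^3)$, with $r=\alpha i$.

\subsection{Depth of the minimum}

It remains to prove Eq.~(\ref{boundI}). Fix $\varepsilon<1/2$ such that $S(q)-S(q')\leq-S(1)/2$ whenever $|q|<\varepsilon$ and $|q'-1|<2\varepsilon$. For large $\ell_y$, there is an allowed wave number $q_0$ with $|q_0-1|<\varepsilon$. Define, summing over the allowed wave numbers,
\begin{equation}
w(r)=(1-\cos q_0r)\sum_{|q|<\varepsilon}\Big(1-\frac{|q|}{\varepsilon}\Big)\cos qr .
\end{equation}
The sum is a periodized Fej\'er kernel, so $w\geq0$. Moreover, $\sum_iw(\alpha i)=L_y$. By Eq.~(\ref{limit}),
\begin{equation}
\sum_i\frac{w(\alpha i)c(i)}{2n\theta}\to\sum_{|q|<\varepsilon}\Big(1-\frac{|q|}{\varepsilon}\Big)[S(q)-S(q+q_0)].
\end{equation}
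For large $\ell_y$, the right side is smaller than $-\varepsilon\ell_yS(1)/(6\pi)$.

The terms with $|i|\leq n$ are negligible. Indeed, for them $w=O(\alpha^2)$, while $\sum_i|c(i)|=O(\theta)$ by Eq.~(\ref{TV}) and the lower bound on $\tau$. The minimum of $c$ cannot exceed its average with weight $w$. For large $\ell_x$ and small $\alpha$, therefore,
\begin{equation}
\min_{|i|>n}c(i)\leq-\frac{n\varepsilon S(1)}{4\pi}\,\alpha\theta .
\end{equation}
Equations~(\ref{virial}) and (\ref{theta}) now give Eq.~(\ref{boundI}).

\section{Conclusions and discussion}\label{sec.conclusion}

We have studied analytically the four on-lattice models for which universal active wetting transitions were reported. In all of them, a film of finite mass leaves a positive fraction of the wall dry at every turning rate, uniformly in the system size. The change from partial to total wetting seen in the simulations is therefore a crossover of the dry fraction, and the exponent 1 does not describe a vanishing order parameter. Since this holds for four of the ten models of Ref.~\cite{SS2018}, they cannot all share the proposed critical law.

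The bounds are numerically very small and are not estimates of $\langle Z\rangle$. They leave open a true transition at which the film diverges, as found near bulk coexistence in Ref.~\cite{Neta}.

For the second transition, the leading correlations in Model 1 have a simple origin. A filled site delays the particles that slide along the wall, but at this order it does not change the time they spend on it. The total wall mass is unaffected, which is why $S(0)=0$, and the excess at the filled site is compensated by a depletion at distances of the order of the run length. The shape of this depletion is the same for all $n\geq2$, whereas its amplitude scales as $\phi^{n+1}$.

This second result has a narrower scope than the first. The limit $\phi\to0$ is taken in a finite, although arbitrarily large, box. It shows that $I>0$ requires no collective droplet phase, but it does not exclude a zero of $I$ in an infinite system at finite density. Controlling the expansion uniformly in the volume, and extending Eq.~(\ref{boundZ}) to the off-lattice models, remain open problems.

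\end{document}
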